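\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{The asymptotic number of bounded-degree spanning trees in regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $c_k(G)$ count the spanning trees of a graph $G$ in which no degree exceeds $k$.
For fixed $k\ge 3$, we prove that every $n$-vertex $r$-regular graph with $c_k(G)>0$ satisfies
$$
c_k(G)^{1/n}=(1+o_r(1))\,r\cdot\zeta_k,\qquad\text{where}\quad
\zeta_k=\frac1e\,\min_{\theta>0}\sum_{i=0}^{k-1}\frac{\theta^{i-1}}{i!}\;.
$$
No relation between $r$ and $n$ is assumed. This sharpens and extends a theorem of Yuster, who gave a lower bound with a smaller constant for connected graphs with $r\ge n/(k+1)$.
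We also prove Yuster's conjecture on irregular graphs: if $G$ is connected and has minimum degree at least $n/k$, then $c_k(G)^{1/n}$ is at least $(1-o_n(1))z_k^\dagger$ times the geometric mean of the degrees, where $z_k^\dagger>0$ tends to $1$. We obtain $z_k^\dagger=1-(1+o_k(1))\frac{\ln k}{2k}$, which is optimal up to the $o_k(1)$ term.
\end{abstract}

\section{Introduction}

A {\em $k$-tree} of a graph $G$ is a spanning tree whose degrees are all at most $k$. We write $c_k(G)$ for the number of $k$-trees, $c(G)$ for the number of all spanning trees, $d(G)$ for the product of the degrees, and $n$ for the number of vertices.
By results of McKay \cite{mckay} and Alon \cite{alon90}, all connected $r$-regular graphs have $c(G)^{1/n}=(1-o_r(1))r$. Kostochka \cite{kostochka} showed, more generally, that $c(G)^{1/n}$ is asymptotic to $d(G)^{1/n}$ for connected graphs whose minimum degree tends to infinity.
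At the other end, $c_2(G)$ counts Hamilton paths. The work of Cuckler and Kahn \cite{CK} gives $c_2(G)^{1/n}=(1+o_n(1))r/e$ for $r$-regular graphs with $r\ge n/2$; see also Ferber, Krivelevich and Sudakov \cite{FKS}.

The intermediate case of fixed $k\ge3$ was taken up by Yuster \cite{yuster}. His main theorem is that a connected $r$-regular graph with $r\ge n/(k+1)$ has $c_k(G)^{1/n}\ge(1-o_n(1))r\cdot z_k$, for explicit constants $z_k$ tending to $1$. To our knowledge, neither the constants nor the range of this lower bound have been improved since.
There has been recent progress on related upper bounds. Following work of Lee \cite{lee}, Beke, Bo\v{s}kovi\'c, Kam\v{c}ev and Wang \cite{BBKW} proved that an $n$-vertex tree has at most $((1+o_r(1))r/e)^n$ embeddings in an $n$-vertex graph of maximum degree $r$.

Our main result determines $c_k(G)^{1/n}$ asymptotically for every regular graph of large degree. To state it, let
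$$
\Phi_k(\theta)=\sum_{i=0}^{k-1}\frac{\theta^i}{i!}\;,\qquad
\zeta_k=\frac1e\,\min_{\theta>0}\frac{\Phi_k(\theta)}{\theta}\;.
$$
For instance, $\zeta_3=(1+\sqrt2)/e$. Table \ref{table:1} compares $\zeta_k$ with $z_k$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$k$ & $3$ & $4$ & $5$ & $6$ & $7$\\
\hline
$z_k$ & $0.0494$ & $0.1527$ & $0.8431$ & $0.9622$ & $0.9919$\\
\hline
$\zeta_k$ & $0.8881$ & $0.9787$ & $0.9962$ & $0.9994$ & $0.9999$\\
\hline
\end{tabular}
\caption{The constants of \cite{yuster} and the optimal constants, to four decimal places.}
\label{table:1}
\end{table}

\begin{theorem}\label{t:regular}
Fix $k\ge3$. If $G$ is an $n$-vertex $r$-regular graph with $r\ge2$ and $c_k(G)>0$, then
$$
c_k(G)^{1/n}=\left(1+O(r^{-1/3}\ln^2 r)\right)r\cdot\zeta_k\;,
$$
where the implied constant depends only on $k$.
\end{theorem}

Thus a single $k$-tree forces essentially the largest number of $k$-trees that the degree allows, even when $r$ is a large constant and $n$ tends to infinity. The new part is the lower bound. The upper bound is a short application of Br\'egman's inequality, and with an $o_r(1)$ error it also follows from \cite{BBKW} by summing over isomorphism types.
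The theorem does not hold for $k=2$, as we show in Subsection \ref{sub:two}.

Yuster asked whether $n/(k+1)$ can be replaced by $n/(k+1)-1$ in his theorem. Together with an existence theorem of Win \cite{win89}, Theorem \ref{t:regular} gives a positive answer, now with the optimal constant.

\begin{corollary}\label{c:dense}
Fix $k\ge3$. If $G$ is a connected $n$-vertex $r$-regular graph with $r\ge\frac{n}{k+1}-1$, then
$$
c_k(G)^{1/n}=(1+o_n(1))\,r\cdot\zeta_k\;.
$$
\end{corollary}
\noindent
The degree condition is exact: for every even $r\ge 2k+2$ there is a connected $r$-regular graph with $(k+1)(r+1)+1$ vertices and no $k$-tree.

Our second result does not assume regularity. Win \cite{win75} showed that a connected graph with minimum degree at least $(n-1)/k$ has a $k$-tree. For sufficiently large $k$, Yuster bounded $c_k(G)^{1/n}$ from below by a constant multiple of $d(G)^{1/n}$ when the minimum degree is at least $\frac nk(1+3\sqrt{\ln k/k})$. He conjectured \cite[Conjecture 1.5]{yuster} that minimum degree $n/k$ suffices for all $k\ge3$, with a constant that tends to $1$. We prove this conjecture. Let
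$$
\rho_k=(k-1)!\left(\frac{e}{k-1}\right)^{k-1},\qquad
\gamma_k=\frac{\ln\rho_k}{1-1/\rho_k}\;,\qquad
z_k^\dagger=\left(1-\frac1k\right)e^{-\gamma_k/(k-1)}\;.
$$

\begin{theorem}\label{t:min-degree}
Fix $k\ge3$. If $G$ is a connected $n$-vertex graph with minimum degree at least $n/k$, then
$$
c_k(G)^{1/n}\ge(1-o_n(1))\,d(G)^{1/n}\cdot z_k^\dagger\;.
$$
Here $z_k^\dagger$ cannot be replaced by a constant larger than $\rho_k^{-1/k}$.
\end{theorem}
\noindent
We have $\rho_k>1$ and $\rho_k=(1+o_k(1))\sqrt{2\pi k}$. Hence both $z_k^\dagger$ and $\rho_k^{-1/k}$ equal $1-(1+o_k(1))\frac{\ln k}{2k}$. We have not found the best constant for individual $k$.

\begin{problem}
For a given $k\ge 3$, what is the best possible constant in Theorem \ref{t:min-degree}?
\end{problem}

The overall plan comes from \cite{yuster}: produce many bounded-degree forests with few components, and show that each is close in edit distance to a $k$-tree. For the first step we split the vertices into random layers and use matchings between consecutive layers, a device familiar from work on linear arboricity \cite{alon88,FFJ}. We count the matchings by permanent estimates, as is done for Hamilton cycles in \cite{FKS}.
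The main new idea lies in the second step, since the extension lemma of \cite{yuster} needs linear minimum degree. Using P\'osa-type rotations \cite{posa} and short detours, we shrink an arbitrary $k$-tree to a small subtree, called a trunk. Any bounded-degree forest that follows the layers can then be attached to the trunk after few changes.

Section \ref{sec:extend} constructs the trunk and attaches forests to it. Section \ref{sec:model} counts layered forests. Theorem \ref{t:regular} and Corollary \ref{c:dense} are proved in Section \ref{sec:regular}, and Theorem \ref{t:min-degree} in Section \ref{sec:min-degree}.

All graphs are finite and simple. Throughout, $k\ge3$ is fixed, and implied constants may depend on $k$ only. We write $V=V(G)$, and $N(v)$ and $d(v)$ refer to $G$. For a subtree $S$ we write $|S|$ for its number of vertices. Finally, $x^+=\max\{x,0\}$ and $0^0=1$.

\section{From layered forests to bounded degree spanning trees}\label{sec:extend}

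A {\em parent map} of $G$ is a function $f$ from a subset of $V$ to $V$ such that $vf(v)$ is an edge of $G$ whenever $f(v)$ is defined. These are the {\em edges of $f$}. The vertices at which $f$ is undefined are its {\em roots}, and the vertices of $f^{-1}(y)$ are the {\em $f$-children} of $y$. We call $f$ {\em $k$-bounded} if every vertex has at most $k-1$ children.

A {\em layering} is a function $\ell:V\to\mathbb Z$. We say that $f$ {\em follows} $\ell$ if $\ell(f(v))=\ell(v)-1$ for every non-root $v$. The edges of $f$ then form a spanning forest with one root in each component. If $f$ is also $k$-bounded, this forest has maximum degree at most $k$.

Let $\sigma$ be an injective parent map. For a subtree $S$ of $G$, let $Z(S)$ consist of the roots of $\sigma$ together with all $x$ such that $\sigma(x)$ is a vertex of degree $k$ in $S$. We call $S$ a {\em trunk} for $\sigma$ if it has maximum degree at most $k$ and contains $Z(S)$. In other words, every vertex $x$ outside a trunk has a parent $\sigma(x)$, and if this parent lies in the trunk then it has room for one more edge.

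\begin{lemma}\label{l:trunk}
Let $G$ be $r$-regular with $c_k(G)>0$, and let $\sigma$ be an injective parent map with $m\ge1$ roots. Then $\sigma$ has a trunk with at most $126m+18n/r$ vertices.
\end{lemma}
\begin{proof}
Every $k$-tree is a trunk. Choose a trunk $S$ with the fewest vertices and, subject to that, with the fewest leaves. We may assume $|S|\ge3$. Let $L$ be the set of leaves of $S$, let $B$ be the set of its vertices of degree at least $3$, and let $Z=Z(S)$. Then $|B|\le|L|-2$ and, as $\sigma$ is injective, $|Z|\le m+|B|$.

{\em Step 1: $S$ has few leaves.}
If a leaf $x$ were not in $Z$, then $S-x$ would be a smaller trunk. The same argument applies to any trunk with $|S|$ vertices. In particular $L\subseteq Z$, and so $|Z\setminus L|<m$.

Let $x$ be a leaf that is not a root of $\sigma$. Then $w=\sigma(x)$ has degree $k$ in $S$. The edge $xw$ is not in $S$, since otherwise $x\notin Z(S-x)$ and $S-x$ is a smaller trunk. Let $w'\ne x$ be the neighbor of $w$ on the path of $S$ from $w$ to $x$, and consider the tree $S'=S+xw-ww'$. The degree of $x$ rises to $2<k$, the degree of $w'$ drops by one, and the other degrees are unchanged. Hence $Z(S')\subseteq Z$, and $S'$ is a trunk on the same vertices as $S$.

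Since $S'$ cannot have fewer leaves than $S$, the vertex $w'$ has degree $2$ in $S$ and is a leaf of $S'$. By the first paragraph of this step, $w'\in Z(S')\subseteq Z$. So $\sigma(x)$ is adjacent in $S$ to a vertex of $Z\setminus L$ of degree $2$. As $\sigma$ is injective, at most $2|Z\setminus L|<2m$ leaves are non-roots, and therefore $|L|<3m$. Setting $Q=B\cup Z$, we get
$$
|Q|\le m+2|B|<7m\;.
$$

{\em Step 2: $S$ has no shortcuts.}
All distances below are measured in $S$. The vertices of $S-Q$ have degree $2$ in $S$, so $S-Q$ consists of fewer than $|Q|$ paths, each joining two vertices of $Q$. Call a vertex of $S$ {\em deep} if its distance from $Q$ exceeds $4$. At most $9|Q|<63m$ vertices of $S$ are not deep.

Let $u$ be deep. If $u$ has a $\sigma$-child outside $S$, let $\tau(u)$ be that child; otherwise let $\tau(u)=u$. We call $\tau(u)$ the {\em tip} of $u$. Distinct deep vertices have distinct tips.
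A deep vertex $u'$ is {\em far from} $u$ if it has distance more than $4$ from $u$, and also from the $\sigma$-child of $u$ when that child exists and lies in $S$. The deep vertices within distance $4$ of a given vertex all lie on one path of $S-Q$, so there are at most $9$ of them. Hence all but at most $18$ deep vertices are far from $u$.

We claim that if $u'$ is far from $u$, then $G$ has no path $P$ from $u$ to $u'$ that contains $\tau(u)$ and has at most three interior vertices, all outside $S$.
Suppose that $P$ exists. Delete from $S$ the four vertices that come after $u'$ on the path of $S$ from $u'$ to $u$. They have degree $2$, they are not in $Z$, and none of them is $u$ or the $\sigma$-child of $u$. What remains of $S$ has two components, one containing $u$ and the other $u'$. Adding $P$ gives a tree $S'$ with $|S'|<|S|$.
The new vertices have degree $2$. Among the old vertices only $u$ can gain degree, and its degree in $S'$ is at most $3$. So $S'$ has maximum degree at most $k$, and the only possible element of $Z(S')\setminus Z$ is the $\sigma$-child of $u$. This child, if it exists, either lies on $P$ or is a vertex of $S$ that was not deleted. Thus $S'$ is a smaller trunk, which proves the claim.

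{\em Step 3: counting the neighbors of the tips.}
By the claim, $\tau(u)$ is not adjacent in $G$ to any deep vertex far from $u$. So each tip has at most $18$ deep neighbors.
Also, a vertex $w$ outside $S$ is adjacent to at most $18$ tips. Otherwise it is adjacent to $\tau(u)$ and $\tau(u')$ for some $u'$ far from $u$, and the path $u,\tau(u),w,\tau(u'),u'$, with repetitions omitted, contradicts the claim.
Finally, each non-deep vertex of $S$ is adjacent to at most $r$ tips. If there are $D$ deep vertices, then summing the degrees of the tips gives
$$
rD\le 18D+18(n-|S|)+63mr\le 18n+63mr\;.
$$
Therefore $|S|\le D+63m\le126m+18n/r$.
\end{proof}

We now attach a forest to the trunk. A vertex that cannot keep its parent switches to its $\sigma$-parent, and this may displace another vertex. As there are $k-1\ge2$ choices for the displaced vertex, the resulting chains can be kept short.

\begin{lemma}\label{l:attach}
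Let $G$ be $r$-regular with $c_k(G)>0$. Let $\sigma$ and $f$ be parent maps that follow the same layering and have exactly $m\ge n/r$ roots each. If $\sigma$ is injective and $f$ is $k$-bounded, then some $k$-tree of $G$ contains at least $n-145km\log_2(2r)$ edges of $f$.
\end{lemma}
\begin{proof}
By Lemma \ref{l:trunk}, $\sigma$ has a trunk $S$ with $|S|\le144m$. Let $X_0$ consist of the vertices of $S$, their $f$-children, and the roots of $f$. Then $m\le|X_0|\le145km$.

If $x\notin S$ and $\sigma(x)$ has $k-1$ $f$-children outside $X_0$, call these children the {\em successors} of $x$. All other vertices have no successors. A vertex $x'$ is a successor of at most one vertex $x$, because $\sigma(x)=f(x')$ determines $x$. Moreover, no vertex of $X_0$ is a successor.
For $x\in X_0$, let $D_x$ be the set of vertices reachable from $x$ by passing to successors, including $x$ itself. The sets $D_x$ are thus pairwise disjoint, and the successor relation makes each of them a tree rooted at $x$ in which every internal vertex has at least two successors. So $D_x$ contains a path with at most $1+\log_2|D_x|$ vertices from $x$ to a vertex without successors.

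Choose one such path for each $x\in X_0$, and let $X$ be the union of their vertex sets. By concavity,
$$
|X|\le\sum_{x\in X_0}\log_2(2|D_x|)\le|X_0|\log_2\frac{2n}{|X_0|}\le145km\log_2(2r)\;.
$$
Every vertex of $X$ either has no successors or has a successor in $X$. In both cases,
\begin{equation}\label{e:room}
\text{if $x\in X\setminus V(S)$, then $\sigma(x)$ has at most $k-2$ $f$-children outside $X$.}
\end{equation}

Form $T$ from $S$ by adding the edge $v\sigma(v)$ for each $v\in X\setminus V(S)$ and the edge $vf(v)$ for each $v\notin X$. These edges are defined, since $S$ contains the roots of $\sigma$ and $X$ contains those of $f$. Each vertex outside $S$ is joined to a vertex in a lower layer, so every vertex is connected to $S$. As $T$ has $n-1$ edges, it is a spanning tree, and it contains at least $n-|X|$ edges of $f$.

It remains to check the degrees. A vertex $y\in S$ has no $f$-children outside $X$. It gains an edge only if it has a $\sigma$-child outside $S$, and then its degree in $S$ is less than $k$ because $S$ is a trunk. A vertex $y\notin S$ has one edge to its own parent. It receives at most $k-1$ further edges, by \eqref{e:room} if it has a $\sigma$-child in $X\setminus V(S)$, and by $k$-boundedness otherwise. Hence $T$ is a $k$-tree.
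\end{proof}

The last lemma of this section converts a count of parent maps into a count of trees.

\begin{lemma}\label{l:convert}
Let $G$ have maximum degree $\Delta\ge2$, and let $q\ge n/\Delta$. Let $\cal F$ be a family of parent maps, each of which follows some layering and shares at least $n-q$ edges with some $k$-tree. Then $c_k(G)\ge|{\cal F}|\,\Delta^{-O(q)}$.
\end{lemma}
\begin{proof}
Fix a $k$-tree $T$, and suppose that $f\in\cal F$ shares at least $n-q$ edges with it. Let $X$ be the set of vertices $v$ that are roots of $f$ or have $vf(v)\notin E(T)$. Then $|X|\le q$. The shared edges form a forest obtained from $T$ by deleting $|X|-1$ edges. Each component of this forest has one vertex in $X$, and on the other vertices $f$ points toward that vertex.
So $f$ is determined by $X$, the deleted edges, and the restriction of $f$ to $X$. A set of size at most $n$ has at most $(e\Delta)^q$ subsets of size at most $q$. Hence there are at most $(e\Delta)^{2q}(\Delta+1)^q$ possibilities for $f$.
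\end{proof}

\section{Counting layered forests}\label{sec:model}

A {\em matching} in a nonnegative matrix is a set of positions, no two in the same row or column. Its {\em weight} is the product of the corresponding entries. The {\em discrepancy} of a matrix with row sums $R_i$ and column sums $C_j$ is $\sum_i|R_i-1|+\sum_j|C_j-1|$.
We use the theorem of Egorychev \cite{egorychev} and Falikman \cite{falikman}: a doubly stochastic matrix of order $p$ has permanent at least $p!/p^p\ge e^{-p}$.

\begin{lemma}\label{l:matrix}
Let $1\le m<n$ be integers, and let $A$ be a nonnegative matrix with $n$ rows and discrepancy at most $m$. Then $A$ has at most $n+m$ columns, and its matchings of size $n-m$ have total weight at least $e^{-n-2m}$.
\end{lemma}
\begin{proof}
If $A$ has $n'$ columns, then $|n'-n|=|\sum_j(1-C_j)+\sum_i(R_i-1)|\le m$. Scale every row with sum above $1$ down to sum $1$, and then do the same for the columns. The entries now add up to at least $n-m$, and by scaling down once more we may assume that they add up to exactly $n-m$.

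Append $m$ new columns, and spread the deficit of each row equally among them. Append $n'-n+m$ new rows, and spread the deficit of each original column equally among them. Put zeros where new rows meet new columns. The result is doubly stochastic of order $n'+m\le n+2m$, so its permanent is at least $e^{-n-2m}$.
Each nonzero term of the permanent uses a matching of size $n-m$ in the original positions. The completions of a given matching have total weight at most the product of the sums of the new rows and columns, which is $1$. The lemma follows, since no entry of $A$ was increased.
\end{proof}

For the rest of this section, $G$ has sufficiently large minimum degree $\delta$ and maximum degree $\Delta$. Put
$$
K=k-1,\qquad t=\lceil\delta^{1/3}\rceil,\qquad m=\lceil12kn\delta^{-1/3}\rceil<n\;.
$$
For $1\le\kappa\le2$, a {\em $\kappa$-allocation} is a function $\xi\ge0$ on ordered pairs of vertices, vanishing on non-adjacent pairs, such that for all $v$ and $y$,
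$$
\xi(v,y)\le\frac{\kappa}{d(v)}\;,\qquad\sum_{w}\xi(v,w)=1,\qquad\lambda_y:=\sum_w\xi(w,y)\le K\;.
$$
Note that $\sum_y\lambda_y=n$.

The {\em layered model} is specified by a $\kappa$-allocation and, for each vertex $y$, a distribution $\mu_y$ on $\{0,\ldots,K\}$ with mean $\lambda_y$. Every vertex $y$ chooses a uniform layer $\ell(y)\in\{1,\ldots,t\}$ and a number $\alpha(y)$ with distribution $\mu_y$, all choices being independent. We form a matrix $A$ with a row for each vertex $v$ and a column for each pair $(y,j)$ with $1\le j\le\alpha(y)$. Its entries are
$$
A(v,(y,j))=\begin{cases}t\,\xi(v,y)/\lambda_y, & \text{if } \ell(y)=\ell(v)-1,\\ 0, & \text{otherwise.}\end{cases}
$$
Vertices with $\lambda_y=0$ have no columns and are omitted from sums involving $1/\lambda_y$.
A matching of size $n-m$ and positive weight defines a parent map, by setting $f(v)=y$ when $v$ is matched to some $(y,j)$. This map follows $\ell$ and has exactly $m$ roots, and each $y$ has at most $\alpha(y)$ children.

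\begin{lemma}\label{l:discrepancy}
With probability at least $\frac34$, the discrepancy of $A$ is at most $m$.
\end{lemma}
\begin{proof}
Let $\varepsilon=2/\delta$, so that $\xi\le\varepsilon$. The row of $v$ is zero if $\ell(v)=1$. Given any other value of $\ell(v)$, the row sum is a sum of independent terms, one for each neighbor $y$, and has mean $1$. Since $\mathbb E[\alpha(y)^2]\le K\lambda_y$, its variance is at most
$$
s_v:=tK\varepsilon\sum_y\frac{\xi(v,y)}{\lambda_y}\;.
$$
We have $\sum_vs_v\le tK\varepsilon n$. By the Cauchy--Schwarz inequality, the expected contribution of the rows to the discrepancy is at most $n/t+\sum_v\sqrt{s_v}\le n/t+n\sqrt{tK\varepsilon}$.

The columns of $y$ all have the same sum, which depends only on $\ell$. This sum is zero if $\ell(y)=t$. Given any other value of $\ell(y)$, it has mean $1$ and variance at most $t\varepsilon/\lambda_y$. So the expected contribution of the columns is at most
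$$
\sum_y\lambda_y\left(\frac1t+\sqrt{t\varepsilon/\lambda_y}\right)\le\frac nt+n\sqrt{tK\varepsilon}\;.
$$
As $\delta^{1/3}\le t\le2\delta^{1/3}$, the expected discrepancy is at most $(2+4\sqrt K)n\delta^{-1/3}\le m/4$. Markov's inequality completes the proof.
\end{proof}

\begin{lemma}\label{l:count}
Suppose that $1\le b\le2$ and the positive numbers $a_y$ satisfy
$$
\mu_y(j)\,j!\le a_y(b\lambda_y)^j\qquad\text{for all $y\in V$ and $0\le j\le K$.}
$$
Let $\cal L$ be a set of layerings with $\Pr[\ell\in{\cal L}]\ge\frac34$. Then the number of $k$-bounded parent maps that have exactly $m$ roots and follow some member of $\cal L$ is at least
$$
\frac{d(G)}{(eb\kappa)^n\prod_ya_y}\cdot\Delta^{-O(m)}\;.
$$
\end{lemma}
\begin{proof}
Consider the triples $(\ell,\alpha,M)$ in which $(\ell,\alpha)$ has positive probability, $\ell\in\cal L$, the matrix $A$ has discrepancy at most $m$, and $M$ is a matching of size $n-m$ and positive weight in $A$. Give such a triple the {\em mass} $\Pr[\ell,\alpha]$ times the weight of $M$. By Lemmas \ref{l:matrix} and \ref{l:discrepancy}, the total mass is at least $\frac12e^{-n-2m}$. Each triple defines a parent map of the required kind, so it suffices to bound the mass of the triples that define a given map $f$.

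Let $\beta(y)$ be the number of $f$-children of $y$. In each such triple we have $\alpha\ge\beta$ and $\sum_y\alpha(y)\le n+m$, while $\sum_y\beta(y)=n-m$. Hence there are at most $\binom{n+2m}{2m}$ choices for $\alpha$. There are at most $t^m$ choices for $\ell$, which is determined by its values at the roots. Given $\alpha$, there are at most $\prod_y\alpha(y)!$ choices for $M$.

Next, $\Pr[\ell,\alpha]=t^{-n}\prod_y\mu_y(\alpha(y))$, and the weight of $M$ is at most
$$
t^{n-m}\cdot\frac{\kappa^n\Delta^m}{d(G)}\prod_y\lambda_y^{-\beta(y)}
\le t^{n-m}\cdot\frac{\kappa^n\Delta^mK^{2m}}{d(G)}\prod_y\lambda_y^{-\alpha(y)}\;.
$$
When we multiply these estimates, the powers of $t$ cancel. By hypothesis,
$$
\prod_y\mu_y(\alpha(y))\,\alpha(y)!\,\lambda_y^{-\alpha(y)}\le b^{n+m}\prod_ya_y\;.
$$
So the triples that define $f$ have mass at most
$$
\binom{n+2m}{2m}(b\Delta K^2)^m\cdot\frac{(b\kappa)^n\prod_ya_y}{d(G)}\;.
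$$
Since $n/m\le\Delta$, the first two factors are $\Delta^{O(m)}$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{t:regular}}\label{sec:regular}

Let $\theta$ minimize $\Phi_k(\theta)/\theta$. Then $\theta\Phi_k'(\theta)=\Phi_k(\theta)$, or equivalently $\sum_{i=2}^{k-1}(i-1)\theta^i/i!=1$. The left side of the last equation is increasing in $\theta$, is less than $1$ at $\theta=1$, and is at least $1$ at $\theta=\sqrt2$. Hence $1<\theta\le\sqrt2$.
Since $1\le c_k(G)\le r^n$ under the assumptions of the theorem, we may assume that $r$ is large in terms of $k$.

\subsection{The two bounds}

\begin{proof}[Proof of the lower bound]
We use the layered model with $\delta=\Delta=r$ and with $\xi(v,y)=1/r$ on adjacent pairs. This is a $1$-allocation in which every $\lambda_y$ equals $1$. Here $n/r\le m=O(nr^{-1/3})$.

First let every $\mu_y$ be concentrated at $1$. Let $\cal L$ be the set of layerings $V\to\{1,\ldots,t\}$ that are followed by some injective parent map with exactly $m$ roots. Lemmas \ref{l:matrix} and \ref{l:discrepancy} show that $\Pr[\ell\in{\cal L}]\ge\frac34$.

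Now let $\mu_y(j)=\theta^j/(j!\,\Phi_k(\theta))$ for $0\le j\le k-1$. This distribution has mean $\theta\Phi_k'(\theta)/\Phi_k(\theta)=1$. Apply Lemma \ref{l:count} with $a_y=1/\Phi_k(\theta)$ and $b=\theta$. We obtain at least
$$
\left(\frac{r\,\Phi_k(\theta)}{e\theta}\right)^nr^{-O(m)}=(r\zeta_k)^n\,r^{-O(m)}
$$
$k$-bounded parent maps, each having $m$ roots and following a member of $\cal L$. By the definition of $\cal L$, Lemma \ref{l:attach} applies to each of them, so each shares at least $n-O(m\ln r)$ edges with some $k$-tree. Lemma \ref{l:convert} now gives
$$
c_k(G)\ge(r\zeta_k)^n\,r^{-O(m\ln r)}=(r\zeta_k)^n\exp\left(-O(nr^{-1/3}\ln^2r)\right).
$$
Taking $n$-th roots gives the required bound.
\end{proof}

\begin{proof}[Proof of the upper bound]
Br\'egman's inequality \cite{bregman} states that a balanced bipartite graph with positive degrees $d_1,\ldots,d_p$ on one side has at most $\prod_i(d_i!)^{1/d_i}$ perfect matchings.

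Root each $k$-tree at one of its leaves $u$, and let $\alpha(y)$ be the number of children of $y$. Then $\alpha(y)\le k-1$ and $\sum_y\alpha(y)=n-1$. For fixed $u$ and $\alpha$, consider the bipartite graph between $V\setminus\{u\}$ and the pairs $(y,j)$ with $1\le j\le\alpha(y)$, in which $(y,j)$ is joined to $N(y)\setminus\{u\}$. It has at most $(r!)^{n/r}$ perfect matchings. Each tree with these $u$ and $\alpha$ gives $\prod_y\alpha(y)!$ perfect matchings, and each of them determines the tree. Therefore
$$
c_k(G)\le n\,(r!)^{n/r}\sum_\alpha\prod_y\frac1{\alpha(y)!}\le n\,(r!)^{n/r}\,\frac{\Phi_k(\theta)^n}{\theta^{n-1}}\;.
$$
Stirling's formula and $n>r$ yield $c_k(G)^{1/n}\le(1+O(\ln r/r))\,r\zeta_k$.
\end{proof}

\subsection{The degree threshold}

\begin{proof}[Proof of Corollary \ref{c:dense}]
Since $r$ tends to infinity with $n$, it is enough to show that $G$ has a $k$-tree. Win \cite{win89} proved that a connected graph $G$ has a $k$-tree if $G-X$ has at most $(k-2)|X|+2$ components for every $X\subseteq V$. Suppose that some $X$ violates this condition. Then $X\neq\emptyset$, and $G-X$ has more than $|X|$ components.

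Every component sends at least one edge to $X$, and a component with $s\le r$ vertices sends at least $s(r-s+1)\ge r$ edges. As $X$ receives at most $r|X|$ edges, at most $|X|-1$ components have $r$ or fewer vertices. So at least $(k-3)|X|+4\ge k+1$ components have more than $r$ vertices. This gives $n>(k+1)(r+1)$, a contradiction.
\end{proof}

To see that the threshold is exact, we use a variant of the examples in \cite{CO,yuster}. Let $r\ge2k+2$ be even and take $k+1$ disjoint copies of $K_{r+1}$. Delete a nonempty matching from each copy, with $r/2$ edges deleted in total, and join their $r$ endpoints to a new vertex. The resulting graph is connected and $r$-regular, and has $(k+1)(r+1)+1$ vertices. Removing the new vertex leaves $k+1$ components, so there is no $k$-tree.

\subsection{The assumption $k\ge3$ is needed}\label{sub:two}

The following example serves only to show that Theorem \ref{t:regular} does not extend to $k=2$. Replacing vertices by near-cliques, as we do below, is a standard way of forcing edges into Hamilton cycles; see, e.g., \cite{GJLSZ}.

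Fix an odd $r\ge5$, and let $h\ge2$. Let $P$ be a path made of $h$ consecutive blocks, where block $i$ alternates between two sets $X_i$ and $Y_i$ of size $r-1$, starting in $X_i$ and ending in $Y_i$. For each $i<h$, choose a perfect matching between $Y_i$ and $X_{i+1}$ that includes the edge of $P$ joining them, and add all pairs between these sets that are not in the matching. In the resulting graph $H$, the vertices of $X_1\cup Y_h$ meet only edges of $P$, and all other vertices have degree $r$.

A Hamilton path of $H$ has the same ends as $P$, and it contains block $1$, since it uses all edges at $X_1$. Suppose it contains block $i<h$. Then it has exactly one edge between $Y_i$ and $X_{i+1}$, and this edge meets the last vertex of block $i$. The $r-1$ vertices of $X_{i+1}$ need $2r-3$ more edges, so all edges of block $i+1$ are used. By induction, $P$ is the only Hamilton path of $H$.

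Replace each vertex of degree $2$ in $H$ by a copy of $K_{r+1}$ minus an edge. Replace each end of $P$ by a copy of $K_{r+2}$ from which a two-edge path and a perfect matching of the other $r-1$ vertices are deleted. In each copy, attach the edges of $H$ to the vertices of degree $r-1$, one edge to each. This gives an $r$-regular graph $G$ with a Hamilton path. Every Hamilton path of $G$ ends in the two copies of the second kind, so it passes through each other copy once and contracts to $P$. Hence $c_2(G)$ does not depend on $h$, and $c_2(G)^{1/n}\to1$ as $h\to\infty$.
These graphs are sparse, and have no bearing on the case $k=2$, $r\ge n/3$ raised in \cite[Problem 1.2]{yuster}, which we do not treat.

\section{Proof of Theorem \ref{t:min-degree}}\label{sec:min-degree}

In this section $G$ is connected and has minimum degree $\delta\ge n/k$. We need a substitute for Lemma \ref{l:attach}, an allocation, and suitable distributions $\mu_y$.
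The first lemma is a counterpart of \cite[Lemma 2.1]{yuster} and uses similar exchanges, but it does not restrict the number of vertices of degree $k$.

\begin{lemma}\label{l:merge}
Let $F$ be a disconnected spanning forest of $G$ with maximum degree at most $k$. By adding and deleting $O(1)$ edges, $F$ can be turned into a spanning forest with maximum degree at most $k$ and one component fewer.
\end{lemma}
\begin{proof}
We first show how to eliminate a component $C$ with $s\le\delta$ vertices, in such a way that no other component grows by more than $s$ vertices.
Let $u\in C$ have degree at most $1$ in $F$, and let $W$ be a set of $j=\delta-s+1\ge1$ neighbors of $u$ in $G$ outside $C$. There are three cases.

{\em Case (a): some $w\in W$ has degree less than $k$ in $F$.} Adding $uw$ eliminates $C$.

{\em Case (b): Case (a) fails and $s=1$.} The degrees in $F$ of the vertices of $W$ add up to $k\delta\ge n>|E(F)|$. So $F$ has an edge $ww'$ inside $W$. Replacing it by $wu$ and $uw'$ eliminates $C$.

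{\em Case (c): Case (a) fails and $s\ge2$.} Call a component of $F-W$ {\em pendant} if exactly one edge of $F$ joins it to $W$. Contracting the components of $F-W$ gives a forest in which the $j$ vertices of $W$ have degree $k$. This forest has at least $(k-2)j+2$ leaves, so there are at least this many pendant components. They avoid $C\cup W$, which has $\delta+1$ vertices, so the smallest of them has
\begin{equation}\label{e:shrink}
s'\le\frac{(k-1)\delta-1}{(k-2)j+2}
\end{equation}
vertices. We have $s'<s$, because $\delta=j+s-1$ gives
$$
\big((k-2)j+2\big)s-\big((k-1)\delta-1\big)=(k-2)(j-1)(s-1)-j+s+2>0\;.
$$
Delete the edge that joins this pendant component to a vertex $w\in W$, and add $uw$. The maximum degree is still at most $k$, and the number of components is unchanged. Now repeat the process with the detached component in the role of $C$.

By \eqref{e:shrink}, one round of Case (c) leaves $s\le(k-1)\delta/k$. Then $j\ge\delta/k$, and a second round leaves $s\le k(k-1)/(k-2)\le2k$. So the process ends after $O(1)$ rounds. For any other component $C'$, the sum $|C'|+|C|$ does not increase in Case (c): it is unchanged if $w\in C'$, and it decreases otherwise. Hence $C'$ grows by at most the original value of $s$, as claimed.

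To prove the lemma, add to $F$ an edge $vw$ of $G$ that joins two components $C_v$ and $C_w$. If $v$ had degree $k$ in $F$, detach the smallest component of $C_v-v$ by deleting its edge to $v$. Do the same at $w$. At most two pieces are detached, and together they have at most $(|C_v|+|C_w|)/k\le\delta$ vertices. Eliminate the first piece, if there is one, by the process above. The component that the second piece has become still has at most $\delta$ vertices, so it can be eliminated as well. The final forest has one component fewer than $F$.
\end{proof}

\begin{lemma}\label{l:allocation}
$G$ has a $\kappa$-allocation with $\kappa=k/(k-1)$.
\end{lemma}
\begin{proof}
Form a network on a source, two copies of $V$, and a sink. The source sends an arc of capacity $1$ to each $v$ in the first copy. This vertex sends an arc of capacity $\kappa/d(v)$ to each $y\in N(v)$ in the second copy, and each $y$ sends an arc of capacity $k-1$ to the sink. A flow of value $n$ is a $\kappa$-allocation.

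For $Y\subseteq V$, let $\varphi_v=|N(v)\cap Y|/d(v)$. The smallest cut whose source side meets the second copy in $Y$ has capacity $(k-1)|Y|+\sum_v\min\{1,\kappa(1-\varphi_v)\}$. By the max-flow min-cut theorem, it therefore suffices to prove that
\begin{equation}\label{e:cut}
\sum_v(k\varphi_v-1)^+\le(k-1)^2|Y|\;.
\end{equation}
This is clear if $Y=\emptyset$ or $Y=V$. Otherwise write $|Y|=\eta n/k$ with $0<\eta<k$, and let $a\in[0,1]$ be the edge density between $Y$ and $V\setminus Y$.

If $v\in Y$ is adjacent to a fraction $p$ of $V\setminus Y$, then $\varphi_v\le\eta/(\eta+p(k-\eta))$. The resulting bound on $(k\varphi_v-1)^+$ is convex in $p$, and equals $k-1$ at $p=0$ and $(\eta-1)^+$ at $p=1$. The average of $p$ over $Y$ is $a$, so
\begin{equation}\label{e:inside}
\sum_{v\in Y}(k\varphi_v-1)^+\le|Y|\left((k-1)(1-a)+(\eta-1)^+a\right).
\end{equation}
If $v\notin Y$ is adjacent to a fraction $p$ of $Y$, then $\varphi_v\le\eta p$ by the minimum degree condition. Again the average of $p$ is $a$.

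Suppose first that $\eta\le1$. For $v\notin Y$ we have $(k\varphi_v-1)^+\le p(k\eta-1)^+$. Since $(k-\eta)(k\eta-1)=(k-1)^2\eta-k(\eta-1)^2$, these vertices contribute at most $(k-1)^2a|Y|$ to the sum. Together with \eqref{e:inside}, this gives \eqref{e:cut}.

Suppose next that $\eta>1$. For $v\notin Y$ we have $(k\varphi_v-1)^+\le(k-1)\varphi_v\le(k-1)\min\{1,\eta p\}$. By concavity and \eqref{e:inside}, the left side of \eqref{e:cut} is at most $n/k$ times
$$
\eta(k-1)(1-a)+\eta(\eta-1)a+(k-1)(k-\eta)\min\{1,\eta a\}\;.
$$
As a function of $a$, this is linear on $[0,1/\eta]$ and decreasing on $[1/\eta,1]$. Its values at $0$ and $1/\eta$ are $(k-1)\eta$ and $(k-1)^2+\eta-1$. Both are at most $(k-1)^2\eta$, so \eqref{e:cut} holds.
\end{proof}

The next lemma is an elementary comparison of the binomial and Poisson distributions.

\begin{lemma}\label{l:binomial}
Let $K=k-1$ and $0\le\lambda\le K$, and let $\mu$ be the binomial distribution with parameters $K$ and $p=\lambda/K$. Then $\mu(j)\,j!\le e^{-\lambda+\gamma_kp}\lambda^j$ for $0\le j\le K$.
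\end{lemma}
\begin{proof}
We may assume $\lambda>0$. Put $g=\mu(j)\,j!\,\lambda^{-j}$. Then
$$
g=\frac{K!}{K^K}\cdot\frac{(K-\lambda)^{K-j}}{(K-j)!}\le\frac{K!}{K^K}\,e^{K-\lambda}=\rho_ke^{-\lambda}\;.
$$
This suffices when $p\ge1-1/\rho_k$, since then $\ln\rho_k\le\gamma_kp$.

For $p<1-1/\rho_k$, consider the nonincreasing function $\psi(x)=\ln(1-\min\{x/K,p\})$. Its integral over $[0,K]$ is $-\lambda$. Since $g=(1-p)^{K-j}\prod_{i=0}^{j-1}(1-i/K)$, we have
$$
\ln g\le\sum_{i=0}^{K-1}\psi(i)\le\int_0^K\psi(x)\,dx+\psi(0)-\psi(K)=-\lambda-\ln(1-p)\;.
$$
The function $-\ln(1-p)$ is convex and agrees with $\gamma_kp$ at $0$ and at $1-1/\rho_k$. So it is at most $\gamma_kp$ between these points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:min-degree}]
Use the layered model with the allocation of Lemma \ref{l:allocation}, and let $\mu_y$ be binomial with parameters $K$ and $\lambda_y/K$. Here $m=\Theta(n^{2/3})$. By Lemma \ref{l:binomial}, we may apply Lemma \ref{l:count} with $b=1$, with $a_y=\exp(-\lambda_y+\gamma_k\lambda_y/K)$, and with $\cal L$ the set of all layerings. As $\sum_y\lambda_y=n$, we obtain at least
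$$
d(G)\left(1-\frac1k\right)^ne^{-\gamma_kn/K}\,n^{-O(m)}=d(G)\,(z_k^\dagger)^n\,n^{-O(m)}
$$
$k$-bounded parent maps, each having $m$ roots and following a layering. The edges of each map form a forest with $m$ components and maximum degree at most $k$. By $m-1$ applications of Lemma \ref{l:merge}, this forest shares $n-O(m)$ edges with a $k$-tree. Lemma \ref{l:convert} now gives
$$
c_k(G)\ge d(G)\,(z_k^\dagger)^n\exp\left(-O(n^{2/3}\ln n)\right),
$$
which proves the lower bound.

For the last assertion, let $G$ be the complete bipartite graph with parts of sizes $s=n/k$ and $Ks$, so that $d(G)=s^{Ks}(Ks)^s$. In a $k$-tree, the degrees in the small part add up to $ks-1$. So one vertex of this part has degree $k-1$ and the others have degree $k$. If we root the tree at the former vertex, then every vertex of the small part has exactly $K$ children. Choosing the root, these children, and the parents of the other $s-1$ vertices of the small part, we get
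$$
c_k(G)\le s\cdot\frac{(Ks)!}{(K!)^s}\cdot(Ks)^{s-1}\le d(G)\cdot\frac{(Ks)!}{s^{Ks}(K!)^s}=O(\sqrt n)\,d(G)\,\rho_k^{-n/k}
$$
by Stirling's formula. Hence no constant larger than $\rho_k^{-1/k}$ is possible.
\end{proof}

\end{document}
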